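\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{Lehel's conjecture for uniform loose cycles and $\ell$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partitions of edge-colored hypergraphs into monochromatic cycles have been studied intensively in recent years. Bustamante and Stein conjectured that if $k-\ell$ divides $n$, then every red-blue colored complete $k$-uniform hypergraph on $n$ vertices can be partitioned into a red and a blue $\ell$-cycle. This is known to be true for $\ell=k/2$ and false for $\ell=k-1\geq2$. Here we prove the conjecture for every $1\leq\ell\leq k-2$ and all sufficiently large $n$. Consequently, for large $n$ it holds for loose cycles in every uniformity, and tight cycles are the only exception.
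\end{abstract}

\section{Introduction}

Let $1\leq\ell<k$ and put $s=k-\ell$. A \emph{window} of a linear or cyclic sequence consists of $k$ consecutive terms. A \emph{$k$-uniform $\ell$-cycle} has a cyclic sequence of $ts\geq k+s$ distinct vertices, and its edges are the $t$ windows starting at positions divisible by $s$. The cycle is \emph{loose} if $\ell=1$ and \emph{tight} if $\ell=k-1$. As in \cite{BS}, a set of $s$ vertices is a degenerate $\ell$-cycle of either color, and a cycle in a partition may be empty. The complete $k$-uniform hypergraph on $n$ vertices is denoted by $\mathcal K^k_n$.

Lehel conjectured that the vertices of every red-blue colored complete graph can be partitioned into a red and a blue cycle. This was proved for large $n$ by \L uczak, R\"odl and Szemer\'edi \cite{LRS}, and for all $n$ by Bessy and Thomass\'e \cite{BT}. Bustamante, H\`an and Stein \cite{BHS} showed that two disjoint $3$-uniform loose (or tight) cycles of different colors cover all but $o(n)$ vertices. For $\ell\leq k/2$ the error was then reduced to a constant.

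\begin{theorem}[\cite{BS}]
Let $\ell\leq k/2$ and $s\mid n$. Every red-blue colored $\mathcal K^k_n$ has a red and a blue $\ell$-cycle which are disjoint and miss at most $4s$ vertices. If $\ell\leq k/3$, then $4s$ can be replaced by $2s$.
\end{theorem}

Bustamante and Stein expected that no vertex has to be missed.

\begin{conjecture}[\cite{BS}]\label{conj}
If $k-\ell$ divides $n$, then the vertices of every red-blue colored $\mathcal K^k_n$ can be partitioned into a red $\ell$-cycle and a blue $\ell$-cycle.
\end{conjecture}

They noted that the case $\ell=k/2$ follows from \cite{BT}. We know of no other pair $(k,\ell)$ for which a proof has been published, even for large $n$. For tight cycles, Pfenninger \cite{P} covered all but $o(n)$ vertices for every $k$. For $k=3$ and large $n$, Garbe, Mycroft, Lang, Lo and Sanhueza-Matamala covered all but two (see \cite{P}). An exact partition into tight cycles need not exist.

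\begin{lemma}[\cite{LP1}]\label{tight}
For every $k\geq3$ there are arbitrarily large red-blue colored complete $k$-uniform hypergraphs with no partition into a red and a blue tight cycle.
\end{lemma}

In this paper, we show that \emph{Conjecture \ref{conj} is true for every $1\leq\ell\leq k-2$ and all $n\geq n_0(k)$} (Theorem \ref{main}). Our proof does not treat small $n$.

One step of the proof resembles an idea of Omidi and Shahsiah \cite[Lemma 3.1]{OS}. Given two disjoint red loose cycles, they exchange two vertices between an edge of each. Either the cycles merge, or a blue edge appears and is used in a blue cycle. In the next section, we make similar exchanges between two disjoint monochromatic cliques. Since $s\geq2$, an $\ell$-cycle can exchange two vertices in one step, and each possible coloring of the new edges lets us adjust the length of one of the two cycles. In Section 3, we find two or three monochromatic components which allow this adjustment and can cover almost all vertices. In Section 4, we absorb the other vertices into blow-ups of a red and a blue edge sharing $k-1$ vertices, a configuration used in \cite{GR,OS}. The last section completes the proof.

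Several other ideas come from earlier work. Lemma \ref{tree} is a form of a lemma of Lo and Pfenninger \cite[Lemma 3.6]{LP2}. Two-colored $(k+1)$-sets and shadows of components are used in \cite{P}. The flexibility of $\ell$-paths for $s\nmid k$ was exploited by K\"uhn, Mycroft and Osthus \cite{KMO}. We also follow the connected matching method \cite{L} and the absorbing method \cite{RRS}.

A \emph{box} in a family of $m$-tuples is a pair $x,x'$ of disjoint tuples such that all $2^m$ tuples with $i$-th entry in $\{x_i,x_i'\}$ belong to the family. The first part of the next lemma is due to Erd\H os \cite{E}. The second is the usual repeated application of the Cauchy--Schwarz inequality.

\begin{lemma}\label{erdos}
Let $N$ be large in terms of $m,T$ and $\alpha>0$. Every family of at least $\alpha N^m$ $m$-tuples of distinct elements of an $N$-set contains $A_1\times\dots\times A_m$ for some disjoint $T$-sets $A_i$. It also contains at least $\alpha^{2^m}N^{2m}/2$ boxes.
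\end{lemma}

From now on, $s\geq2$, $s\mid n$, and $V$ is the vertex set of a red-blue colored $\mathcal K^k_n$. A \emph{monochromatic tight path} is a sequence of distinct vertices whose windows have one color. If it has the form $eIf$ with ordered edges $e$ and $f$, then it goes \emph{from $e$ to $f$} and its \emph{interior} is $I$. A \emph{lane} is a $k$-tuple of disjoint sets, its \emph{classes}, whose transversals have one color. A transversal written in the order of the classes is a \emph{period}. Thus any sequence of disjoint periods is a monochromatic tight path.

The letter $c$ denotes positive constants depending only on $k$, and the constants in $O(\cdot)$ also depend only on $k$. We fix
\[
\frac1n\ll\frac1T\ll\beta,\frac1L\ll d\ll\delta\ll\varepsilon_{2k+2}\ll\dots\ll\varepsilon_1\ll\theta\ll\xi\ll\kappa\ll\frac1k ,
\]
where each constant is sufficiently small in terms of those to its right.

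\section{Exchanges between two disjoint cliques}

In this section, we build a bounded part of the two cycles which takes care of all divisibility conditions. We begin with some definitions.

Let $Q\subseteq V$ with $|Q|\equiv n\pmod k$, and let $e_1,f_1,\dots,e_m,f_m$ be disjoint ordered edges in $Q$. These form a \emph{frame} if the following holds. Whenever there are monochromatic tight paths from $e_i$ to $f_i$, $1\leq i\leq m$, whose interiors partition $V\setminus Q$ and have orders divisible by $k$, the set $V$ can be partitioned into a red and a blue $\ell$-cycle.

Let $K\geq20k^3$ be a sufficiently large constant depending only on $k$. A pair $(X,Y)$ of disjoint $K$-sets is \emph{homogeneous} if the color of an edge $e\subseteq X\cup Y$ depends only on its \emph{level} $|e\cap Y|$. So we may speak of the colors of the levels $0,\dots,k$. The \emph{pattern} of an ordered edge is the set of positions occupied by vertices of $Y$.

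\begin{lemma}\label{div}
Suppose that $s\mid k$. Let $(X,Y)$ be homogeneous, and let $J$ be a set of two or three consecutive levels with alternating colors. Then $X\cup Y$ contains a frame with one pair $e_j,f_j$ for each $j\in J$, where $e_j$ and $f_j$ have level $j$ and the same pattern.
\end{lemma}

\begin{proof}
Put $q=k/s$. A \emph{word} is a cyclic sequence of more than $q$ integers from $\{0,\dots,s\}$. Its \emph{sums} are the sums of $q$ consecutive terms. If each term $b$ is replaced by $b$ new vertices of $Y$ followed by $s-b$ new vertices of $X$, we get an $\ell$-cycle whose edges have these sums as their levels. Call a pair of levels \emph{flexible} if, for every $t>q$, it is the set of sums of a word of length $t$.

\begin{claim}\label{flex}
If $p\in\{1,2\}$, $0\leq u\leq s-p$ and $0\leq h<q$, then $\{qu+ph,\ qu+p(h+1)\}$ is flexible.
\end{claim}

\begin{proof}
Since $t>q$, there is a multiple $\alpha$ of $1/t$ with $h<q\alpha<h+1$. The sequence
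$b_i=u+p(\lfloor(i+1)\alpha\rfloor-\lfloor i\alpha\rfloor)$
has period $t$. Its sums are $qu+p(\lfloor(i+q)\alpha\rfloor-\lfloor i\alpha\rfloor)$, so they lie in the given pair. Their average is $qu+pq\alpha$, so both values occur.
\end{proof}

By Claim \ref{flex}, any two consecutive levels $j,j+1$ form a flexible pair. Moreover, they lie in a triple $\{i,i+1,i+2\}$ all of whose pairs are flexible. To see this, take $u=\min\{\lfloor j/q\rfloor,s-2\}$, $h=\lfloor(j-qu)/2\rfloor$ and $i=qu+2h$.

Call two $q$-tuples \emph{close} if they differ in at most one entry. When close tuples are written one after the other, any $q$ consecutive terms have the same sum as one of the two tuples. For each $i\leq k-2$ there are close tuples with sums $i$ and $i+2$. So there are words of length $2q$ whose set of sums is any given $\{i\}$ or $\{i,i+2\}$.

We now find a word with only red sums and a word with only blue sums, such that every level of $J$ occurs and the total length is $n/s$ modulo $q$. Let $j,j+1$ be the two largest levels of $J$, and assume that $j$ is red. The triple above contains a monochromatic flexible pair $F$.

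\medskip\noindent\textbf{Case 1.} $j\in F$.

Take a blue word of length $2q$ with set of sums $J\setminus\{j\}$, and a red word of suitable length with set of sums $F$.

\medskip\noindent\textbf{Case 2.} $j+1\in F$.

Take a red word of length $2q$ with the single sum $j$, and a blue word of suitable length with set of sums $F$. All levels of $J$ occur unless $|J|=3$ and $F=\{j+1,j+2\}$. In that situation, let $b$ be a tuple of $q$ consecutive terms of the blue word with sum $j+1$. By alternately raising and lowering an entry by one, we can change $b$ into any other tuple with sum $j+1$. One such tuple is close to a tuple with sum $j-1$. So there is a sequence of successively close tuples from $b$ to $b$ which attains the sum $j-1$ and otherwise has only the sums $j+1$ and $j+2$. Substitute this sequence for $b$. All sums remain blue, and the length modulo $q$ does not change.

\medskip
Now repeat each word $2q+1$ times. For each $j\in J$ select $q$ consecutive terms with sum $j$, disjointly for different $j$, and write them twice. These operations preserve lengths modulo $q$ and create no new sums. All lengths can be taken bounded in terms of $k$. So the words give a red and a blue $\ell$-cycle, disjoint and inside $X\cup Y$, whose vertex set $Q$ satisfies $|Q|\equiv n\pmod k$. Let $e_j,f_j$ correspond to the two copies of the selected terms.

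Suppose that $e_jf_j$ is replaced by a monochromatic tight path from $e_j$ to $f_j$ whose interior has order divisible by $k$. Then every edge of the new $\ell$-cycle is an old edge or a window of this path. Hence we have a frame.
\end{proof}

When $s\nmid k$, the length can be changed inside a single lane.

\begin{lemma}\label{turn}
Suppose that $s\nmid k$. Let $P$ be a sequence of $2k$ disjoint periods of a lane $(A_1,\dots,A_k)$, let $v\in A_k$ be a further vertex, and let $\varphi$ be an integer. Then $v$ and the vertices of $P$ can be arranged in a sequence with the same first and last period as $P$, in which every window starting at a position congruent to $\varphi$ modulo $s$ is a transversal.
\end{lemma}

\begin{proof}
It suffices to give the sequence of indices of the classes. Let $\pi_0=(1,\dots,k)$, and obtain $\pi_i$ by moving the letter $k$ exactly $i$ places to the left. Consider
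\[
\pi_0^{a_0}\pi_1^{a_1}\cdots\pi_{k-2}^{a_{k-2}}\,k\,\pi_0^{a},\qquad a_i\in\{1,2\},\quad a=2k-\textstyle\sum a_i ,
\]
where exponents denote repetition. The letter $k$ occurs $2k+1$ times and every other letter occurs $2k$ times. The tail $k\,\pi_0^a$ has period $k$ and begins with $\pi_{k-1}$. Since $\pi_i$ and $\pi_{i+1}$ differ by a swap of neighboring letters, exactly one window at their junction has a repeated letter. No other window has one. The position of this window depends only on $a_0,\dots,a_i$, and it moves by $k\not\equiv0\pmod s$ when $a_i$ changes. So we can choose $a_0,a_1,\dots$ in turn to avoid the residue $\varphi$.
\end{proof}

\begin{lemma}\label{nondiv}
Suppose that $s\nmid k$ and $m\in\{2,3\}$. Suppose that the first $m$ of
\[
\Lambda_1=(A_1,A_2,A_3,\dots,A_k),\ \ \Lambda_2=(A_1',A_2,A_3,\dots,A_k),\ \ \Lambda_3=(A_1',A_2',A_3,\dots,A_k)
\]
are lanes with alternating colors, where the sets involved are disjoint and have size $20k^2$. Then these sets contain a frame in which $e_i,f_i$ are periods of $\Lambda_i$, $1\leq i\leq m$.
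\end{lemma}

\begin{proof}
For each $i\leq m$ take a sequence of $6k^2$ periods of $\Lambda_i$, the last of which is $e_i$, and one more period $f_i$. Take also $r$ spare vertices of $A_k$, where $2s\leq r<2s+k$ and $r\equiv n\pmod k$. Make all choices disjoint, and let $Q$ be the set of chosen vertices. As $k\geq3$, the class $A_k$ is common to all the lanes.

Suppose that tight paths $e_iI_if_i$ are given as in the definition of a frame. Let $P_i$ consist of the $6k^2$ periods followed by $I_if_i$. Give fewer than $s$ spare vertices to each $P_i$ with $i<m$, so that its order becomes divisible by $s$. Give the rest to $P_m$. Its order also becomes divisible by $s$, because $s\mid n$.

Each $P_i$ begins with $3k>r$ stretches of $2k$ periods. Using Lemma \ref{turn}, insert each spare vertex into its own stretch. We can do this so that every window of $P_i$ whose start is congruent modulo $s$ to the start of $f_i$ has the color of $\Lambda_i$. Then each $P_i$, read cyclically, is a monochromatic $\ell$-cycle. This settles the case $m=2$.

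If $m=3$, use the cyclic sequences $P_2$ and $P_1P_3$. A window across a junction of $P_1P_3$ is a transversal of $\Lambda_1$ or $\Lambda_3$, unless it starts at the second vertex of $f_1$ or $f_3$. Since $s\geq2$, these two windows are not edges of the $\ell$-cycle.
\end{proof}

\section{The tree of monochromatic components}

In this section, we select the components in which the two cycles will lie. First we discard a few edges, so that the remaining connections become robust.

\begin{lemma}\label{connect}
There is a family $\mathcal B$ of at most $dn^k$ edges with the following property. Let $e,f$ be disjoint ordered edges joined by a sequence of ordered edges of one color, all outside $\mathcal B$, in which consecutive terms differ in one entry. Then for every set $W$ of at most $\beta n$ vertices there is a monochromatic tight path from $e$ to $f$ whose interior avoids $W$ and has order $ik$ for some $i\leq L$.
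\end{lemma}

\begin{proof}
Put $N=n^k$ and $\alpha=d^2/(2k)$, and choose $\eta$ with $\beta,1/L\ll\eta\ll d$. Let $\Gamma$ be the graph on the ordered edges in which $e$ and $f$ are adjacent if they form a box in one color. Then $ef$ is a monochromatic tight path.

Start with the trivial partition of $V(\Gamma)$. As long as some part splits into sets $A',A''$ with fewer than $\eta|A'||A''|$ edges between them, split it. Afterwards, break the parts of size less than $\eta N$ into singletons. At most $\eta N^2$ edges of $\Gamma$ join different parts.

Call a pair of ordered edges \emph{split} if they have the same color, differ in one entry and lie in different parts. There are at most $\alpha n^{k+1}$ ordered split pairs. Otherwise, for some color and some position, they give at least $\alpha n^{k+1}/(2k)$ tuples $(x,a,b)$, where $x$ lists the common entries. In a box $(x,a,b),(x',a',b')$ of this family, $(x',a')$ is adjacent in $\Gamma$ to both $(x,a)$ and $(x,b)$. One of these two edges of $\Gamma$ joins different parts, and each edge arises from at most $4n^2$ boxes. Since $\eta\ll\alpha$, this contradicts Lemma \ref{erdos}.

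A \emph{line} consists of all ordered edges of one color with given entries outside a given position. There are at most $2kn^{k-1}$ lines. In each line, mark the elements outside a most frequent part. A line with $u$ marked elements contains at least $u^2$ ordered split pairs. By the Cauchy--Schwarz inequality, there are at most $\sqrt{2k\alpha}\,n^k=dn^k$ marks. Let $\mathcal B$ consist of the edges with a marked ordering. Then $e$ and $f$, as in the statement, lie in the same part $A$, and $|A|\geq\eta N$. Every element of $A$ has at least $\eta|A|/2$ neighbors in $A$.

Let $S_t$ be the set of $g\in A$ with the following property: for each $W$ with $|W|\leq2\beta n-tk$, there is a path of length at most $t$ in $\Gamma$ from $e$ to $g$ whose terms are pairwise disjoint and whose inner terms avoid $W$. Then $S_t\subseteq S_{t+1}$ and $|S_1|\geq\eta^2N/2$. If $g\in A$ is disjoint from $e$ and has at least $\eta^3N/4$ neighbors in $S_t$, then $g\in S_{t+1}$. Indeed, one of these neighbors avoids $W$, and we can reach it by a path whose inner terms avoid $W\cup g$.

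Suppose that $D=A\setminus S_t$ has at least $\eta|A|/4$ elements. There are at least $\eta|S_t||D|$ edges between $S_t$ and $D$. So at least $\eta|D|/2$ elements of $D$ have at least $\eta|S_t|/2\geq\eta^3N/4$ neighbors in $S_t$. Only $O(n^{k-1})$ of them meet $e$, and hence $|S_{t+1}|\geq|S_t|+\eta^3N/10$. Thus $|A\setminus S_t|<\eta|A|/4$ for some $t<L$. Now $f$ has at least $\eta|A|/4$ neighbors in $S_t$, and so $f\in S_{t+1}$.
\end{proof}

A \emph{complex} on $U\subseteq V$ is a nonempty family of subsets of $U$ of size at most $k$ which is closed under taking subsets. Its \emph{edges} are its $k$-sets. It is \emph{$\gamma$-full} if each member $X$ with $|X|<k$ extends to a larger member $X\cup\{v\}$ for all but at most $\gamma n$ vertices $v\in U$. Then all but at most $k\gamma n^k$ of the $k$-subsets of $U$ are edges.

\begin{lemma}\label{clean}
For every family of at most $dn^k$ edges, there is a $\delta$-full complex on $V$ containing none of them.
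\end{lemma}

\begin{proof}
Call the given edges bad. For $i=k-1,\dots,0$, call an $i$-set bad if it lies in more than $\delta n/2^k$ bad $(i+1)$-sets. There are at most $(k2^k/\delta)^{k-i}dn^i$ bad $i$-sets, so the empty set is not bad. The sets of size at most $k$ with no bad subset form the required complex.
\end{proof}

Fix a $\delta$-full complex $\mathcal G$ on $V$ with no edge in $\mathcal B$. Two edges \emph{touch} if they share at least $k-1$ vertices, and a \emph{walk} is a sequence of edges of $\mathcal G$ in which consecutive terms touch. A \emph{component} is a maximal set of edges joined to each other by monochromatic walks. Let $\mathcal T$ be the graph on the components in which two components are adjacent if they contain touching edges. Adjacent components have different colors.

We will use the following observation.
\begin{itemize}
\item[($*$)] Let $e,f$ be edges of a $2\delta$-full complex on $U$, and let $A\subseteq U$ with $|A|>4\delta n$. We can greedily choose $a_1,\dots,a_k\in A$ so that replacing the vertices of $e$ by $a_1,\dots,a_k$ one at a time, and doing the same for $f$, produces only edges of the complex.
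\end{itemize}

\begin{lemma}\label{tree}
$\mathcal T$ is a tree of diameter at most $2k$.
\end{lemma}

\begin{proof}
By ($*$), any two edges of $\mathcal G$ are joined by a walk with at most $2k$ steps. It remains to show that an edge $RB$ of $\mathcal T$ lies on no cycle. Call a walk even or odd according to its number of steps between $R$ and $B$. Three pairwise touching edges lie in at most two components, so they form an even closed walk.

We claim that every closed walk $e_1,\dots,e_m$ with $m\leq4k+1$ is even. Suppose that all its edges contain a set $Z$ with $|Z|<k$, starting with $Z=\emptyset$. Choose $(k-1)$-sets $X_h$ with $Z\subseteq X_h\subseteq e_h\cap e_{h+1}$, and a vertex $z$ such that all $f_h=X_h\cup\{z\}$ are edges of $\mathcal G$. The triples $e_h,e_{h+1},f_h$ and $f_h,e_{h+1},f_{h+1}$ are pairwise touching. Adding them up shows that the closed walk $f_1,\dots,f_m$ has the same parity as $e_1,\dots,e_m$. Its edges contain $Z\cup\{z\}$. After $k$ repetitions the walk is constant, which proves the claim.

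Fix an edge $e_0$, and let $p(e)$ be the parity of a walk with at most $2k$ steps from $e_0$ to $e$. By the claim, touching edges have different values of $p$ exactly when one is in $R$ and the other is in $B$. So $RB$ is a bridge.
\end{proof}

A set is \emph{clean} if all its $k$-subsets are edges of $\mathcal G$. By the product version of Ramsey's theorem, there is $K'=K'(k)$ such that any two disjoint $K'$-sets contain the two sides of a homogeneous pair. By a \emph{clique} we now mean a clean monochromatic $K'$-set. All its edges lie in one component. For a set $S$ of components, let $w(S)$ be the number of cliques in members of $S$, divided by $n^{K'}$.

The next definition describes the obstacles to an almost perfect tiling. For $\varepsilon\geq\varepsilon_{2k+2}$, an \emph{$\varepsilon$-test} is a triple $(U,\mathcal L,y)$ such that
\begin{itemize}
\item[(i)] $|U|\geq(1-\theta)n$ and $\mathcal L\subseteq\mathcal G$ is a $2\delta$-full complex on $U$;
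\item[(ii)] $y:U\to[-1,k-1]$ and $y(U)\leq0$, where $y(X)=\sum_{v\in X}y(v)$;
\item[(iii)] $y(v)=-1$ for at least $\varepsilon n$ vertices $v$.
\end{itemize}
Its \emph{support} is the set of components containing an edge $e\in\mathcal L$ with $y(e)<0$. A \emph{test} is an $\varepsilon_{2k+2}$-test. For example, $(V,\mathcal G,-1)$ is a $1$-test.

\begin{lemma}\label{support}
The support $S$ of an $\varepsilon$-test is a subtree of $\mathcal T$, and $w(S)\geq c\varepsilon^{K'}$. In particular, $w(\mathcal T)\geq c$.
\end{lemma}

\begin{proof}
Apply ($*$) with $A=y^{-1}(-1)$. The replacements do not increase $y$, so $S$ is connected. Let $K''$ be the Ramsey number of $\mathcal K^k_{K'}$. Since $\delta\ll\varepsilon$, at least half of the $K''$-subsets of $A$ have all their $k$-subsets in $\mathcal L$. Each of them contains a clique lying in a member of $S$. Double counting gives the bound.
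\end{proof}

We next show that two supports are at distance at most one, except in one special situation. For $1\leq j\leq k-1$ put
\[
p_j=\Big(-1,\frac{k-j}{j}\Big),\qquad p_j'=\Big(\frac{j}{k-j},-1\Big).
\]

\begin{lemma}\label{plane}
Let $\zeta$ be a random point of $[-1,k-1]^2$ whose coordinates have means at most $2\theta$. Suppose that, with probability at least $1-\theta$, the sum of $k-1$ independent copies of $\zeta$ has a coordinate at least $1$. Then for some $1\leq j\leq k-1$,
\[
\Pr(|\zeta-p_j|<\xi^2)\geq\frac jk-\xi^2,\qquad
\Pr(|\zeta-p_j'|<\xi^2)\geq\frac{k-j}k-\xi^2 .
\]
\end{lemma}

\begin{proof}
If this fails for arbitrarily small $\theta$, take a weak limit $\mu$ of counterexamples with $\theta\to0$. Let $\Sigma$ be the closed support of $\mu$. Both means of $\mu$ are nonpositive, and every sum of $k-1$ points of $\Sigma$ has a coordinate at least $1$. For a contradiction, it suffices to show that $\mu(p_j)=j/k$ and $\mu(p_j')=(k-j)/k$ for some $j$.

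Suppose that the convex hull of $\Sigma$ has a point with both coordinates negative. This point lies in a triangle with vertices in $\Sigma$. Moving it in the direction $(-1,-1)$, we may assume that it is $z=\lambda u+(1-\lambda)v$ with $u,v\in\Sigma$ and $0\leq\lambda<1$. For $i=\lfloor k\lambda\rfloor$, the point $kz-iu-(k-1-i)v$ is a convex combination of $u$ and $v$, so its coordinates are at least $-1$. Hence both coordinates of $iu+(k-1-i)v$ are less than $1$, which is impossible.

By separation, there are $\lambda_1,\lambda_2\geq0$, not both zero, with $\lambda_1z_1+\lambda_2z_2\geq0$ on $\Sigma$. As the means are nonpositive, equality holds on $\Sigma$. If $\lambda_2=0$, then $\Sigma$ has a point with $z_1=0$ and $z_2\leq0$, and $k-1$ copies of it give a contradiction. The same applies if $\lambda_1=0$. So $\Sigma$ lies on a line $z_1=-\rho z_2$ with $\rho>0$, and both means are zero.

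The first coordinates of the points of $\Sigma$ therefore lie in $[-1,\rho]$, and no sum of $k-1$ of them lies in $(-\rho,1)$. Let $a\leq0\leq b$ be the least and the greatest of them. Change $k-1$ copies of $a$ into copies of $b$ one at a time. At some step the sum jumps over $(-\rho,1)$. Since $b-a\leq1+\rho$, we have $a=-1$ and $b=\rho$, and the sum before the jump is exactly $-\rho$. Thus $-j+(k-1-j)\rho=-\rho$ for some $1\leq j\leq k-1$, that is, $\rho=j/(k-j)$. A value strictly between $a$ and $b$, used at this step, would give a sum in $(-\rho,1)$. So $\Sigma=\{p_j,p_j'\}$, and the zero mean determines the two masses.
\end{proof}

\begin{lemma}\label{two}
Let $(U_i,\mathcal L_i,y_i)$, $i=1,2$, be tests whose supports $S_1,S_2$ are at distance at least two. Then the path from $S_1$ to $S_2$ has exactly three vertices $B_1,R,B_2$. Moreover, for $Y=\{v\in U_1:y_1(v)<0\}$ and some $1\leq j\leq k-1$ we have $\big||Y|-jn/k\big|\leq\xi n$. With at most $\xi n^k$ exceptions, the $k$-sets having $j+1$, $j$ and $j-1$ vertices in $Y$ belong to $B_1$, $R$ and $B_2$, respectively. In particular, the first test determines the path.
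\end{lemma}

\begin{proof}
The complex $\mathcal L=\mathcal L_1\cap\mathcal L_2$ is $4\delta$-full on $U=U_1\cap U_2$. Suppose that a $(k-1)$-set $X\in\mathcal L$ has $y_1(X)<1$ and $y_2(X)<1$. For each $i$, extend $X$ in $\mathcal L_i$ by a vertex with $y_i=-1$. This gives touching edges in members of $S_1$ and $S_2$, a contradiction. Also $y_i(U)\leq\theta n$. So Lemma \ref{plane} applies to $(y_1(v),y_2(v))$ for a random $v\in U$.

Let $Y_0$ and $X_0$ be the sets of vertices whose points are within $\xi^2$ of $p_j$ and $p_j'$, respectively. Then $Y_0\subseteq Y$, $X_0\cap Y=\emptyset$, and at most $3\xi^2n$ vertices are outside $X_0\cup Y_0$. This gives the bound on $|Y|$. It also shows that all but $\xi n^k$ of the $k$-sets are edges of $\mathcal L$ inside $X_0\cup Y_0$. We consider only these edges, and call $|e\cap Y|$ the level of $e$.

An edge of level $j+1$ has $y_1(e)\leq-1-j/(k-j)+k\xi^2<0$, so its component is in $S_1$. Similarly, an edge of level $j-1$ has its component in $S_2$. By fullness, every edge of level $j$ touches edges of both these levels. So its component is within distance one of both $S_1$ and $S_2$. Hence the path has three vertices, and this component is the middle vertex $R$. Finally, every edge of level $j+1$ or $j-1$ touches an edge of level $j$, so it lies in $B_1$ or $B_2$, respectively.
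\end{proof}

For an edge $RB$ of $\mathcal T$, an \emph{$RB$-set} is a clean $(k+1)$-set containing an edge of $R$ and an edge of $B$. Its edges touch each other, so they all lie in $R\cup B$. In a homogeneous pair with clean union, each level lies in one component, and the components of consecutive levels are equal or adjacent.

\begin{theorem}\label{center}
Suppose that each color has more than $\xi n^k$ edges. Then there are $\varepsilon\in\{\varepsilon_1,\dots,\varepsilon_{2k+2}\}$ and a path $\mathcal P$ in $\mathcal T$ with two or three vertices such that
\begin{itemize}
\item[\rm(a)] $\mathcal P$ meets the support of every $\varepsilon$-test;
\item[\rm(b)] for some edge $RB$ of $\mathcal P$ there are at least $\sqrt\varepsilon\,n^{k+1}$ $RB$-sets;
\item[\rm(c)] either the members of $\mathcal P$, in order, contain consecutive levels of a homogeneous pair, or $\mathcal P$ has two members and one of them contains a clique.
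\end{itemize}
\end{theorem}

\begin{proof}
We use two counting facts for $a,b\leq K'$. First, all but $O(\delta)n^{a+b}$ pairs of an $a$-set and a $b$-set are disjoint and have clean union. Second, a given $(k+1)$-set lies in the union of only $O(n^{a+b-k-1})$ such pairs.

\medskip\noindent\textbf{Case 1.} Two supports $S_1,S_2$ are at distance at least two.

Let $\mathcal P=B_1RB_2$, $Y$ and $j$ be as in Lemma \ref{two}, and put $\varepsilon=\varepsilon_{2k+2}$. Suppose that a support $S$ misses $\mathcal P$. If the vertex of $\mathcal P$ nearest to $S$ is $B_1$ or $B_2$, then $S$ is at distance at least three from $S_2$ or $S_1$, contrary to Lemma \ref{two}. If it is $R$, then $S$ is at distance at least two from $S_1$. The last assertion of that lemma then gives $B_2\in S$, a contradiction. So (a) holds.

Choose a random $K'$-subset of each of $V\setminus Y$ and $Y$. With probability at least $1/2$, their union is clean and contains no exceptional $k$-set of Lemma \ref{two}. Each such choice contains an $RB_1$-set, and a homogeneous pair whose levels $j+1,j,j-1$ lie in $B_1,R,B_2$. This gives (b) and (c).

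\medskip
From now on, assume that any two supports are at distance at most one. Choose a vertex $C$ of $\mathcal T$ such that every branch of $\mathcal T-C$ has weight at most $w(\mathcal T)/2$. Let $D_t$ be the greatest distance from $C$ to the support of an $\varepsilon_t$-test. Since $0\leq D_1\leq\dots\leq D_{2k+2}\leq2k$, we have $D_t=D_{t+1}$ for some $t$.

\medskip\noindent\textbf{Case 2.} $D_t\geq1$.

Let $S_0$ be the support of an $\varepsilon_t$-test at distance $D_t$ from $C$. Let $R$ be its vertex nearest to $C$, and let $B$ be the next vertex towards $C$. Put $\mathcal P=RB$ and $\varepsilon=\varepsilon_{t+1}$. A support missing $\mathcal P$ is either farther than $D_t$ from $C$, or at distance at least two from $S_0$. So (a) holds.

The side of $\mathcal T-RB$ containing $R$ has weight at least $c\varepsilon_t^{K'}$ by Lemma \ref{support}. The other side has weight at least $w(\mathcal T)/2$. Hence at least $c\varepsilon_t^{K'}n^{2K'}$ pairs of cliques from opposite sides are disjoint and have clean union. Each contains a homogeneous pair whose levels $0$ and $k$ are on opposite sides. Two consecutive levels of it must then lie in $R$ and $B$. This gives (c), and at least $c\varepsilon_t^{K'}n^{k+1}\geq\sqrt\varepsilon\,n^{k+1}$ $RB$-sets.

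\medskip\noindent\textbf{Case 3.} $D_t=0$.

Put $\varepsilon=\varepsilon_1$. Every path $CB$ satisfies (a). Call a neighbor $B$ of $C$ \emph{eligible} if $CB$ satisfies (c), and let $m_B$ be the number of $CB$-sets. We claim that the sum of $m_B$ over eligible $B$ is at least $\sigma n^{k+1}$, where $\sigma=c\xi$.

If $w(C)<w(\mathcal T)/4$, then at least $\frac3{16}w(\mathcal T)^2n^{2K'}$ ordered pairs of cliques lie in different branches of $\mathcal T-C$. As in Case 2, each such pair which is disjoint and has clean union contains a $CB$-set for an eligible $B$. If $w(C)\geq w(\mathcal T)/4$, then all neighbors are eligible. There are at least $c\xi n^{K'+k}$ disjoint pairs with clean union which consist of a clique in $C$ and an edge of the other color. A walk from the clique to the edge inside this union leaves $C$ at some step, and this step gives a $CB$-set. The claim follows in both situations.

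Let $\partial B$ be the family of $(k-1)$-subsets of edges of $B$. The neighbors of $C$ have the same color, so these families are disjoint. Hence some eligible $B$ has $m_B\geq\sigma n^2|\partial B|$. On the other hand, $m_B\leq n|B|\leq n|\partial B|^{k/(k-1)}$ by the Loomis--Whitney inequality. Therefore $|\partial B|\geq(\sigma n)^{k-1}$, and $m_B\geq\sigma^kn^{k+1}\geq\sqrt\varepsilon\,n^{k+1}$. So $\mathcal P=CB$ is as required.
\end{proof}

\section{Covering by monochromatic tight paths}

In this section, we show that the components of Theorem \ref{center} provide the paths needed to complete a frame. A \emph{tile} is a lane with classes of size $T$.

\begin{lemma}\label{tiling}
Let $\mathcal P$ and $\varepsilon$ be as in Theorem \ref{center}, and let $|U|\geq(1-\theta)n$. Then all but at most $4\varepsilon n$ vertices of $U$ can be covered by disjoint tiles in $U$, each lying in a member of $\mathcal P$.
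\end{lemma}

\begin{proof}
Let $G$ consist of the edges inside $U$ that lie in members of $\mathcal P$, and put $\eta=d/5$. The weak hypergraph regularity lemma \cite{C} gives a partition $U_0,U_1,\dots,U_t$ of $U$ with the following properties. We have $1/\eta\leq t\leq t_0(\eta,k)$, $|U_0|\leq\eta n$ and $|U_1|=\dots=|U_t|=m$. All but $\eta t^k$ of the $k$-sets of clusters $U_i$, $i\geq1$, are regular, meaning that passing to subsets of size at least $\eta m$ changes the density of $G$ by at most $\eta$.

Let $G'$ be the hypergraph of regular $k$-sets of clusters with density at least $2\eta$. All but $5\eta n^k=dn^k$ edges of $G$ are transversals of edges of $G'$. Let $\phi$ be a maximum fractional matching of $G'$, of size $\nu$. For each $f\in G'$, greedily take $\lfloor(1-\eta)\phi(f)m/T\rfloor$ tiles of $G$ in the clusters of $f$. At least $\eta m$ vertices of each cluster are always unused, so this is possible by regularity and Lemma \ref{erdos}, applied to the more frequent color. Each tile lies in one component, and the tiles cover at least $km\nu-2\eta n$ vertices.

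Suppose that they miss more than $4\varepsilon n$ vertices of $U$. By linear programming duality, $G'$ has a fractional vertex cover of size $\nu$. Transfer it to the vertices, giving the value $1$ to those of $U_0$. We obtain $x:U\to[0,1]$ with $kx(U)\leq|U|-2\varepsilon n$, and with $x(e)\geq1$ for all but $dn^k$ edges of $G$.

Let $a$ be the $\lceil\varepsilon n\rceil$-th smallest value of $x$. The bound on $x(U)$ gives $ka<1$, and then $x'=\max\{x,a\}$ satisfies $kx'(U)\leq|U|$. Put
\[
y=\min\Big\{k-1,\ \frac{kx'-1}{1-ka}\Big\}.
\]
Then $y\geq-1$, with equality at $\varepsilon n$ or more vertices, and $y(U)\leq0$. Also $y(e)\geq0$ whenever $x(e)\geq1$. Apply Lemma \ref{clean} to the edges of $G$ with $x(e)<1$, intersect the resulting complex with $\mathcal G$, and restrict it to $U$. With $y$, this gives an $\varepsilon$-test whose support misses $\mathcal P$, a contradiction.
\end{proof}

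An \emph{absorber} consists of disjoint sets $V_0,\dots,V_k$ of equal size such that, for each $i$, the sets other than $V_i$ form a lane $\Lambda_i$, with $\Lambda_0$ red and $\Lambda_1$ blue. The order of the classes in each lane is arbitrary.

\begin{lemma}\label{absorb}
There is $c_0=c_0(k)>0$ such that the following holds. Suppose that each class of an absorber has $T'$ unused vertices, and let $Z$ be a set of at most $c_0T'$ other vertices, where $k$ divides $T'$ and $|Z|$. Then $Z$ and the unused vertices can be partitioned into sequences $I_0,\dots,I_k$ of orders divisible by $k$, such that $I_i$ placed between any two further periods of $\Lambda_i$ gives a monochromatic tight path.
\end{lemma}

\begin{proof}
We treat the vertices $v\in Z$ in turn, using at most three vertices of each class for each $v$. If $Z\neq\emptyset$, then $T'\geq k/c_0$ is large. By Lemma \ref{erdos}, the unused transversals of $V_2,\dots,V_k$ contain a box $x,x'$ all of whose tuples form edges of the same color with $v$.

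If this color is red, form a block of three periods of $\Lambda_0$, with $v$ in place of the vertex of $V_1$ in the middle period. Use the entries of $x$ in the $k-1$ places before $v$, and those of $x'$ in the $k-1$ places after $v$, each in the place of its class. All windows containing $v$ are red. If the color is blue, use $\Lambda_1$ and $V_0$ in the same way.

Afterwards $V_i$ has $t_i$ unused vertices, where $T'-3|Z|\leq t_i\leq T'$. We have $\sum t_i=(k+1)T'-(3k-1)|Z|=kS$ for an integer $S$, and $S\geq T'$ if $c_0$ is small. Take $S-t_i$ periods of $\Lambda_i$ for each $i$. They use exactly $\sum_{h\neq i}(S-t_h)=t_i$ vertices of $V_i$. Let $I_i$ consist of all blocks and periods of $\Lambda_i$.
\end{proof}

Two ordered edges of a component $C$ are \emph{equivalent} if one can be changed into the other, one entry at a time, through edges of $C$. Lemma \ref{connect} applies to any two disjoint equivalent edges. Following a walk in $C$, we see that every edge of $C$ has an ordering equivalent to a given ordered edge of $C$. Also, all periods of a lane lying in $C$ are equivalent.

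\begin{theorem}\label{cover}
Let $\mathcal P$ be as in Theorem \ref{center}. Let $|Q|\leq T$ and $|Q|\equiv n\pmod k$. For each $C\in\mathcal P$, let $e_C,f_C$ be disjoint equivalent ordered edges of $C$ inside $Q$. Then there are monochromatic tight paths from $e_C$ to $f_C$, $C\in\mathcal P$, whose interiors partition $V\setminus Q$ and have orders divisible by $k$.
\end{theorem}

\begin{proof}
Let $RB$ be as in (b). Deleting at most $\sqrt\varepsilon\,n/2$ vertices leaves at least $\sqrt\varepsilon\,n^{k+1}/2$ $RB$-sets. Order each of them, and apply Lemma \ref{erdos} to those with the most frequent coloring. This gives an absorber with classes of size $T$ whose lanes lie in $R$ or $B$. So we can greedily choose disjoint absorbers outside $Q$ covering between $\sqrt\varepsilon\,n/3$ and $\sqrt\varepsilon\,n/2$ vertices. Apply Lemma \ref{tiling} to the set of vertices outside $Q$ and the absorbers.

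The tiles and absorbers have at most $n/T$ lanes in total. Order the classes of each lane in $C$ so that its periods are equivalent to $e_C$. In each lane select two periods, its \emph{entry} and its \emph{exit}, all of them disjoint. For each $C$, list its lanes and use Lemma \ref{connect} to join $e_C$ to the first entry, each exit to the next entry, and the last exit to $f_C$. If $C$ has no lane, join $e_C$ to $f_C$. Together with $Q$, the entries and the exits, these paths use $O(Ln/T)<\beta n$ vertices. So each new interior can avoid all vertices used before.

In each tile and absorber, discard as few unused vertices as possible so that all its classes have the same number of unused vertices, and this number is divisible by $k$. We discard $O(Ln/T)$ vertices. Let $Z$ consist of the discarded vertices and the unused vertices outside all tiles and absorbers. Then $|Z|\leq5\varepsilon n$, and $k$ divides $|Z|$ because it divides $|V\setminus Q|$.

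The absorbers still have at least $\sqrt\varepsilon\,n/4$ unused vertices, and
\[
\frac{c_0\sqrt\varepsilon\,n}{4(k+1)}-\frac{kn}{T}>5\varepsilon n .
\]
So $Z$ can be divided among the absorbers in sets to which Lemma \ref{absorb} applies. Put each resulting sequence between the entry and the exit of its lane. In each tile, arrange the unused vertices in periods between the entry and the exit. This gives the required paths.
\end{proof}

\section{Partitions into a red and a blue $\ell$-cycle}

In this section, we prove the main result. Before that, we deal with the colorings excluded from Theorem \ref{center}.

We use the local lemma for random injections of Lu and Sz\'ekely \cite{LS} in the following form. Consider a uniformly random bijection from a set of slots to a set of vertices, and a family of events, each prescribing the vertices in some slots. Suppose that for each event, the events sharing a slot or a vertex with it (itself included) have total probability at most $1/4$. Then some bijection avoids all the events.

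\begin{lemma}\label{sparse}
If there are at most $\xi n^k$ blue edges, then $V$ can be partitioned into a red and a blue $\ell$-cycle.
\end{lemma}

\begin{proof}
For $1\leq i<k$, call an $i$-set \emph{heavy} if it lies in more than $\sqrt\xi\,n^{k-i}$ blue edges. There are $O(\sqrt\xi)n^i$ heavy $i$-sets. A set is \emph{good} if it has no heavy subset, so all but $O(\sqrt\xi)n^{k-1}$ of the $(k-1)$-sets are good. Let $E$ be the set of heavy vertices. Let $Z$ consist of the vertices of $E$ lying in fewer than $\kappa n^{k-1}$ red edges, and put $z=|Z|$.

Treat the vertices $v\in E\setminus Z$ in turn. At least $\kappa n^{k-1}/2$ good $(k-1)$-sets of unused vertices form a red edge with $v$. Take a box $x,x'$ among their orderings. Then $x\,v\,x'$ is a red tight path, and $x,x'$ are good.

We now lay out $n$ slots as two cycles. If $z=0$, the blue cycle is empty. If $z=1$, it is degenerate and one of its $s$ slots holds the vertex of $Z$. If $z\geq2$, put $p=\lceil k/s\rceil$, take an $\ell$-cycle on the slots $0,\dots,zps-1$, and place the vertices of $Z$ in the slots $k-1+ips$, $0\leq i<z$. Each of its edges contains exactly one vertex of $Z$. The other slots, whose number is divisible by $s$, form a tight cycle that is to be red. Place the paths $x\,v\,x'$ on it, with at least $k$ free slots between any two.

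Fill the free slots by a random bijection with the remaining vertices. There are at least $n/2$ of these, and none is heavy. The edges of the layout with no free slot already have the right color. For each edge with $i\geq1$ free slots, introduce an event for every filling of them that gives the wrong color. Each such event has probability $O(n^{-i})$. The vertices already placed in the edge form the empty set, a good set on the red cycle, or one vertex of $Z$ on the blue cycle. In each case there are $O(\kappa n^i)$ wrong fillings. So the events involving a given slot have total probability $O(\kappa)$.

Now fix a remaining vertex $u$. Since $u$ is not heavy, the events involving $u$ on completely free edges have total probability $O(n\cdot\sqrt\xi\,n^{k-1}\cdot n^{-k})=O(\sqrt\xi)$. There are $O(\sqrt\xi\,n)$ other edges in the layout, and $u$ falls in each with probability $O(1/n)$. So the events involving $u$ have total probability $O(\sqrt\xi)$.

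By the local lemma, some filling gives every edge the right color. The red tight cycle contains an $\ell$-cycle on the same vertices, and we are done.
\end{proof}

\begin{theorem}\label{main}
For every $k\geq3$ there is $n_0$ such that Conjecture \ref{conj} is true for all $1\leq\ell\leq k-2$ and $n\geq n_0$.
\end{theorem}

\begin{proof}
By Lemma \ref{sparse} and symmetry, we may assume that each color has more than $\xi n^k$ edges. Let $\mathcal P$ be given by Theorem \ref{center}. By Theorem \ref{cover}, it is enough to find a frame with at most $T$ vertices which has one pair of equivalent edges in each member of $\mathcal P$. As in the proof of that theorem, (b) gives an absorber with classes of size $T$ whose lanes lie in $R$ and $B$.

\medskip\noindent\textbf{Case 1.} $s\nmid k$.

If $\mathcal P$ has two members, take the lanes $(V_1,V_2,\dots,V_k)$ and $(V_0,V_2,\dots,V_k)$ of the absorber, with classes cut down to size $20k^2$. If $\mathcal P$ has three members, then by (c) they contain the levels $i,i+1,i+2$ of a homogeneous pair $(X,Y)$. Take $A_1,A_2$ in $X$ and $A_1',A_2'$ in $Y$. Take $i$ of the sets $A_3,\dots,A_k$ in $Y$ and the others in $X$. In both situations Lemma \ref{nondiv} gives the frame.

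\medskip\noindent\textbf{Case 2.} $s\mid k$.

If the first alternative of (c) holds, apply Lemma \ref{div}. Disjoint ordered edges with the same pattern, on a level lying in a component, are equivalent. So this frame is as required.

Otherwise, we may assume that $\mathcal P=RB$ and $R$ contains a clique. Take a subset of the clique whose size lies in $[2k,3k)$ and is congruent to $n$ modulo $k$. This size is divisible by $s$. Order the subset cyclically, and let $e_Rf_R$ be $2k$ consecutive vertices. Let $e_B,f_B$ be disjoint periods, outside the clique, of a lane of the absorber lying in $B$. Inserting the tight paths into this cyclic sequence and into the cyclic sequence $e_Bf_B$ gives two monochromatic tight cycles of different colors. Their orders are divisible by $s$, so they contain spanning $\ell$-cycles. Hence we have a frame.
\end{proof}

Combining Theorem \ref{main} with Lemma \ref{tight}, we obtain the following.

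\begin{theorem}
Let $k\geq3$ and $1\leq\ell<k$. Conjecture \ref{conj} holds for all sufficiently large $n$ if and only if $\ell\leq k-2$. In particular, for large $n$ divisible by $k-1$, every red-blue colored $\mathcal K^k_n$ can be partitioned into a red and a blue loose cycle.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{BT} S. Bessy and S. Thomass\'e, Partitioning a graph into a cycle and an anticycle, a proof of Lehel's conjecture, \emph{J. Combin. Theory Ser. B} 100 (2010).
\bibitem{BHS} S. Bustamante, H. H\`an and M. Stein, Almost partitioning 2-coloured complete 3-uniform hypergraphs into two monochromatic tight or loose cycles, arXiv:1701.07806.
\bibitem{BS} S. Bustamante and M. Stein, Partitioning 2-coloured complete $k$-uniform hypergraphs into monochromatic $\ell$-cycles, arXiv:1711.04748.
\bibitem{C} F. R. K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, \emph{Random Structures Algorithms} 2 (1991).
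\bibitem{E} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964).
\bibitem{GR} A. Gy\'arf\'as and G. Raeisi, The Ramsey number of loose triangles and quadrangles in hypergraphs, \emph{Electron. J. Combin.} 19 (2012).
\bibitem{KMO} D. K\"uhn, R. Mycroft and D. Osthus, Hamilton $\ell$-cycles in uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 117 (2010).
\bibitem{LP1} A. Lo and V. Pfenninger, Towards Lehel's conjecture for 4-uniform tight cycles, \emph{Electron. J. Combin.} 30 (2023).
\bibitem{LP2} A. Lo and V. Pfenninger, Almost partitioning every 2-edge-coloured complete $k$-graph into $k$ monochromatic tight cycles, \emph{Innov. Graph Theory} 1 (2024), 1--19.
\bibitem{LS} L. Lu and L. Sz\'ekely, Using Lov\'asz Local Lemma in the space of random injections, \emph{Electron. J. Combin.} 14 (2007).
\bibitem{L} T. \L uczak, $R(C_n,C_n,C_n)\leq(4+o(1))n$, \emph{J. Combin. Theory Ser. B} 75 (1999).
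\bibitem{LRS} T. \L uczak, V. R\"odl and E. Szemer\'edi, Partitioning two-coloured complete graphs into two monochromatic cycles, \emph{Combin. Probab. Comput.} 7 (1998).
\bibitem{OS} G. R. Omidi and M. Shahsiah, Ramsey numbers of uniform loose paths and cycles, arXiv:1602.05386.
\bibitem{P} V. Pfenninger, On $k$-uniform tight cycles: the Ramsey number for $C^{(k)}_{kn}$ and an approximate Lehel's conjecture, arXiv:2406.14468.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006).
\end{thebibliography}
\end{document}
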